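\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\title[Degrees of secant varieties]{Optimal bounds and gaps for the degree of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14N05; Secondary 14C17, 14J60}
\keywords{Higher secant varieties, tangential projections, scrolls, nef vector bundles}
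\maketitle

\section*{Introduction}

This paper is concerned with the following question: which integers are degrees of secant varieties of a given codimension? The ground field is $\C$.

Let $X\subset\p^r$ be an irreducible, non--degenerate projective variety, and let $S^k(X)$ be the closure of the union of the spaces spanned by $k+1$ of its points. Suppose that $S^k(X)$ has codimension $h>0$. Ciliberto and Russo \cite[Theorem 4.2]{CR} proved the sharp bound $\deg S^k(X)\geq\binom{h+k+1}{k+1}$, together with a companion bound for multiplicities. They also showed that in case of equality the projection $X_k$ of $X$ from $k$ general tangent spaces is a variety of minimal degree. Choe and Kwak \cite{CK1} proved the converse. They showed moreover that a secant variety which is not of minimal degree has degree at least $\binom{h+k+1}{k+1}+\binom{h+k}{k}$, and they studied equations and syzygies in these two lowest degrees \cite{CK1,CK2}. We know of no earlier result excluding a larger integer.

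The variety $X_k$ has codimension $h$, so we may write $\deg X_k=h+1+\Delta$ with $\Delta\geq0$. Our main result is the pair of inequalities
$$\binom{h+k+1}{k+1}+\Delta\binom{h+k}{k}\ \leq\ \deg S^k(X)\ \leq\ \binom{h+\Delta+k+1}{k+1}.$$
The first holds for every $X$ (Theorem \ref{lower}). The second holds when $h\geq3\Delta+4$ and $(h,\Delta)\neq(7,1)$ (Theorem \ref{upper}). No assumption is made on the dimension, the singularities or the defects of $X$, and both values are attained for all $h,k,\Delta$ (Example \ref{monomials}). One would like to have the upper bound without any hypothesis, but this is false. For $k=1$ and every $h$ it fails for some $X$ with $\Delta<20h$ (Example \ref{counter}). Thus our range for $\Delta$ is the best possible up to a constant factor.

The two bounds leave many gaps, which we study in \S\ref{degrees}. For ordinary secant varieties of codimension $h\geq19$ the question above gets a complete answer (Theorem \ref{spectrum}): an integer is a degree if and only if it lies between the two bounds for some $\Delta$. In codimension $19$, for instance, the degrees are
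$$210,\quad 230\text{--}231,\quad 250\text{--}253,\quad 270\text{--}276,\quad 290\text{--}300,\quad 310\text{--}325,$$
and all integers from $330$ on. For $h\leq18$ there are $84$ pairs (codimension, degree) that we cannot decide. For $k\geq2$ we do not obtain the full list. We do find the smallest degrees (Corollary \ref{gaps}), and we show that the largest integer which is not a degree exceeds the bound of Ciliberto and Russo by $(1+o(1))\sqrt{2h/k}\,\binom{h+k}{k}$ as $h\to\infty$ (Theorem \ref{last}).

The lower bound, proved in \S\ref{seclower}, is a refinement of the induction in \cite{CR}. The upper bound needs a different method. When $\Delta$ is small, the theorem of Castelnuovo and Enriques forces $X_k$ to be a scroll, although $X$ need not be one. In \S\ref{secruling} we deduce, using second fundamental forms as in \cite{GH}, that $S^k(X)$ is ruled by linear spaces of codimension $k+1$. Its degree is then a Chern number of a vector bundle on the base of the ruling. In \S\ref{secupper} we bound this number, by showing that the points of a general linear section of $S^k(X)$ impose independent conditions on a line bundle with few sections. The examples of \S\ref{examples} are mostly obtained by reversing this construction.

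\section{Notation and preliminary results}

\subsection{} Let $\p^r=\p(V)$ be the space of lines in $V$. Throughout, $X\subset\p^r$ is a reduced, irreducible, non--degenerate variety, with affine cone $\hat X\subset V$. Let $x_0,\dots,x_k\in\hat X$ be general points, with tangent spaces $T_i\subset V$. Then $x_0+\dots+x_k$ is a general point of the cone over $S^k(X)$, and by Terracini's lemma the tangent space there is $T_0+\dots+T_k$.

We write $X_m$ for the projection of $X$ from $m$ general tangent spaces, and $X^1$ for its projection from a general point of $X$. We always assume that the codimension $h$ of $S^k(X)$ is positive. Then $S^{k-m}(X_m)$ has codimension $h$ and $S^k(X^1)$ has codimension $h-1$ \cite[Lemma 1.13]{CR}. We set
$$d=\deg X_k,\qquad \Delta=d-h-1,\qquad w_j=\binom{h+k+1-j}{h}\quad(0\leq j\leq k+1).$$

\subsection{} We need two results of \cite{CR}. Let $l<k$. The tangent cone to $S^k(X)$ at a general point of $S^l(X)$ has a cone over $S^{k-l-1}(X_{l+1})$ as a component \cite[Theorem 3.1]{CR}. By semicontinuity,
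\begin{equation}\label{cone}
\mult_zS^k(X)\geq\deg S^{k-l-1}(X_{l+1})\quad\text{for all }z\in S^l(X).
\end{equation}
Moreover, for general $x\in X$ one has \cite[Lemma 4.1]{CR}
\begin{equation}\label{inner}
\deg S^k(X)\geq\deg S^k(X^1)+\mult_xS^k(X).
\end{equation}

\subsection{} An $n$--dimensional variety $Y$ is a {\it scroll} if it is swept out by an irreducible one--dimensional family of $\p^{n-1}$'s, the {\it rulings}, exactly one of which contains a general point. Every curve is a scroll. The {\it base} of $Y$ is the normalization of the corresponding curve in the Grassmannian. The tautological quotient bundle on the base has degree $\deg Y$.

\begin{Lemma}\label{scroll}
Let $Y$ be an irreducible, non--degenerate variety of dimension $n$, codimension $h$ and degree $d=h+1+\Delta$. Suppose that
\begin{equation}\label{range}
h\geq3\Delta+4,\qquad(h,\Delta)\neq(7,1).
\end{equation}
Then $Y$ contains a unique $\p^{n-1}$ through its general point, and it is a scroll whose base has genus $g\leq\Delta$.
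\end{Lemma}

\begin{proof}
Let $g$ be the geometric genus of a general curve section. Since $d\leq2h+1$, the theorems of Clifford and Riemann--Roch give $g\leq\Delta$. We may assume $n\geq2$.

The theorem of Castelnuovo--Enriques, in the form of \cite[Theorem 7.3]{CR} (see also \cite{Ha}), says the following. Let $D$ be a smooth irreducible curve of genus $g$ on a smooth projective surface, with $D^2>4g+4$ and $(g,D^2)\neq(1,9)$. Then the surface contains a smooth rational curve $F$ with $F^2=0$ and $D\cdot F\leq1$. By \eqref{range} this applies to a desingularization of a general surface section of $Y$. That section is therefore covered by lines. As it is neither a plane nor a quadric, only one line passes through its general point.

Hence the directions of the lines of $Y$ through a general point form a closed subset of $\p^{n-1}$ meeting a general line exactly once. The divisorial part of this subset is a hyperplane, and the assertion follows.
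\end{proof}

\begin{Lemma}\label{second}
Let $Y\subset\p(W)$ be a non--degenerate scroll of codimension at least $2$. Let $T$ be the tangent space at a general point $y\in\hat Y$, let $R\subset T$ be the ruling, and let $\alpha\in T^*$ be an equation of $R$. The second fundamental form at $y$ is
$$\II(u,v)=\alpha(u)\beta(v)+\alpha(v)\beta(u)$$
for a linear map $\beta:T\to W/T$, and one of the following holds:
\begin{itemize}
\item[(a)] $\beta$ is non--zero and vanishes on $R$;
\item[(b)] $\beta$ has rank at least $2$, and as $y$ moves in $R$ the point $T/R$ fills an open subset of a linear subspace of $\p(W/R)$ of positive dimension.
\end{itemize}
\end{Lemma}

\begin{proof}
The form $\II$ is non--zero and vanishes on $R\times R$, whence the formula. Let $\dot R:R\to W/R$ be the derivative of the family of rulings $R(t)$, and let $\rho$ be its rank. Then $T/R$ is spanned by $\dot R(y)$, and up to a scalar $\beta|_R$ is $\dot R$ modulo $T$. So $\beta|_R$ has rank $\rho-1$. This gives (a) if $\rho=1$ and (b) if $\rho\geq2$, unless $\rho=2$ and $\beta$ has rank $1$.

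In that case $R+\dot R(R)$ contains $\ddot y$ for every local section $y(t)\in R(t)$ with general initial value, hence for every section. This space is then independent of $t$, so it equals $W$, and $Y$ is a hypersurface. This is excluded.
\end{proof}

\subsection{}\label{nef} Let $E$ be a nef vector bundle of rank at least $m$ on a smooth projective variety of dimension $m$, and let $H$ be a nef divisor. Then the numbers $c_j=c_j(E)\cdot H^{m-j}$ are non--negative and {\it log--concave}, in the sense that
$$c_j^{\,l-i}\geq c_i^{\,l-j}c_l^{\,j-i}\quad\text{for }i<j<l.$$
For $E$ and $H$ ample, positivity is due to Bloch and Gieseker \cite[Corollary 8.2.2]{La} and log--concavity to Ross and Toma \cite[Theorem 1.3]{RT}. The nef case follows by twisting $E$ and $H$ with a small ample $\mathbb Q$--divisor, making this divisor integral on a finite cover, and passing to the limit.

\section{The lower bound}\label{seclower}

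In this section we sharpen both inequalities of \cite[Theorem 4.2]{CR}.

\begin{Theorem}\label{lower}
For every $X$ with $h>0$ one has
\begin{equation}\label{low}
\deg S^k(X)\geq\binom{h+k+1}{k+1}+\Delta\binom{h+k}{k},
\end{equation}
and, for $0\leq l<k$ and every $z\in S^l(X)$,
\begin{equation}\label{lowmult}
\mult_zS^k(X)\geq\binom{h+k-l}{k-l}+\Delta\binom{h+k-l-1}{k-l-1}.
\end{equation}
If $k\geq1$ and equality holds in \eqref{low}, then it also holds for $S^{k-1}(X_1)$, and the tangent cone to $S^k(X)$ at a general point of $X$ is, as a cycle, a cone over $S^{k-1}(X_1)$.
\end{Theorem}

\begin{proof}
For $k=0$, \eqref{low} is the definition of $\Delta$. Let $k\geq1$.

Suppose first that $h=1$, and let $F$ be the equation of $S^k(X)$. By \eqref{cone}, $F$ has multiplicity at least $d=\Delta+2$ along $S^{k-1}(X)$. Take general $x_0,\dots,x_k$ and a partial derivative $F'$ of $F$ which does not vanish at their sum. The non--zero polynomial $F'(\sum t_ix_i)$ is divisible by $(t_0\cdots t_k)^{\Delta+1}$. Hence $\deg F\geq(k+1)(\Delta+1)+1$, which is \eqref{low}. In case of equality the polynomial is a scalar multiple of this monomial, so $\mult_{x_0}F\leq k(\Delta+1)+1$. Comparing with \eqref{cone} and with \eqref{low} for $X_1$ gives the last assertion.

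Suppose now that $h\geq2$. The variety $(X^1)_k$ is the projection of $X_k$ from a general point of $X_k$. This projection is birational, so the image has degree $d-1$ and codimension $h-1$. Thus $S^k(X^1)$, as well as $S^{k-1}(X_1)$, has the same invariant $\Delta$ as $S^k(X)$. By \eqref{cone}, \eqref{inner} and induction on $h+k$,
$$\deg S^k(X)\geq\binom{h+k}{k+1}+\Delta\binom{h+k-1}{k}+\binom{h+k}{k}+\Delta\binom{h+k-1}{k-1}.$$
This is \eqref{low}, and equality forces equality at each step. Finally \eqref{lowmult} follows from \eqref{cone} and from \eqref{low} for $X_{l+1}$.
\end{proof}

\section{The ruling of the secant variety}\label{secruling}

In this section we assume $k\geq1$ and \eqref{range}. We transfer the scroll structure of $X_k$ to $Z:=S^k(X)$. The genus of the base of $X_k$ is denoted by $g$.

\subsection{} For general $x_0,\dots,x_k\in\hat X$ put $T=\sum T_i$ and $P_i=\sum_{j\neq i}T_j$. By Lemma \ref{scroll} the image of $\hat X$ in $V/P_i$ is the cone over a scroll. Let $R_i\subset T$ be the preimage of the ruling through the image of $x_i$. Let $\alpha_i:T\to\C$ and $\beta_i:T\to V/T$ be the pull--backs of the maps of Lemma \ref{second}; they vanish on $P_i$. The second fundamental form $\II_i$ of $\hat X$ at $x_i$ satisfies
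\begin{equation}\label{II}
\II_i(u,v)\equiv\alpha_i(u)\beta_i(v)+\alpha_i(v)\beta_i(u)\pmod T.
\end{equation}
Set $T_i'=T_i\cap R_i$, a hyperplane of $T_i$ containing $x_i$, and
$$\Lambda=R_0\cap\dots\cap R_k=T_0'+\dots+T_k'.$$
This space has codimension $k+1$ in $T$. We obtain a symmetric rational map $\psi:(x_0,\dots,x_k)\mapsto\Lambda$ from $\hat X^{k+1}$ to a Grassmannian.

\begin{Proposition}\label{Lambda}
The space $\Lambda$ depends only on $T$, and the differential of $\psi$ vanishes on $T_0'\oplus\dots\oplus T_k'$.
\end{Proposition}

\begin{proof}
By \eqref{II}, the differential of $(x_0,\dots,x_k)\mapsto T$ sends $(u_0,\dots,u_k)$ to
$$\theta=\sum_i\big(\alpha_i(u_i)\beta_i+\beta_i(u_i)\alpha_i\big)\in\operatorname{Hom}(T,V/T).$$
These $\theta$ form the tangent space at $T$ to the Gauss image of $Z$, which depends only on $T$.

In case (a) of Lemma \ref{second} we have $\beta_i=n_i\alpha_i$ with $0\neq n_i\in V/T$. Then $\Lambda$ is the common kernel of all the $\theta$, and $\theta=0$ if $u_i\in T_i'$ for all $i$. Both assertions follow.

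Assume case (b). The restriction of $\theta$ to $T_i$ is $v\mapsto\beta_i(\alpha_i(u_i)v+\alpha_i(v)u_i)$. If $\alpha_i(u_i)\neq0$ this has the same rank as $\beta_i$, which is at least $2$. Hence every $\theta$ of rank one vanishes on $\Lambda$. On the other hand, for general $u\in T_i'$ the element $\theta=\beta_i(u)\alpha_i$ has rank one and kernel $R_i$. So $\Lambda$ is the common kernel of the $\theta$ of rank one, which proves the first assertion.

Now keep $x_1,\dots,x_k$ fixed and let $x_0$ move in the germ $D$ of $\hat X\cap R_0$. This germ is smooth, with tangent space $T_0'$, and $R_0$ is constant along it. Fix $j\geq1$ and consider the space
$$\mathcal Q=\{\nu\circ\II_j:\ \nu\in R_0^\perp\}$$
of quadratic forms on $T_j$. By (b), the hyperplanes $T^\perp\subset R_0^\perp$ cover a Zariski dense subset of $R_0^\perp$ as $x_0$ moves. By \eqref{II}, the image of $T^\perp$ in $\mathcal Q$ has dimension at least $2$ and consists of multiples of $\alpha_j$. So all members of $\mathcal Q$ are reducible. By Bertini's theorem, either they have a common linear factor, or $\mathcal Q=\operatorname{Sym}^2N$ for a two--dimensional space $N$ of linear forms.

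In the latter case each $T^\perp$ is the preimage of a hyperplane $\alpha_jN\subset\operatorname{Sym}^2N$. The points $T/R_0$ then lie on a smooth conic, contrary to (b). Hence there is a common factor, which must be $\alpha_j$. It follows that $T_j'$ is constant along $D$ and that $\II_j(T_j',T_j')\subset R_0/T_j$. By symmetry, $\II_0(T_0',T_0')\subset R_j/T_0$.

Take a vector field tangent to $D$ and differentiate it in a direction tangent to $D$. The result lies in $R_0$, because $D\subset R_0$, and in every other $R_j$ by the last inclusion. So it lies in $\Lambda$. Since $T_1',\dots,T_k'$ are constant along $D$, so is $\Lambda$. The second assertion follows by symmetry.
\end{proof}

Let $B$ be a desingularization of the closure of the image of $\psi$. From now on we regard $\psi$ as a map to $B$. On $B$ we have the tautological sequence
$$0\to\mathcal M\to V\otimes\OO_B\to G\to0,$$
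where $G$ has rank $h+k+1$.

\begin{Corollary}\label{birational}
One has $\dim B=k+1$ and $\ker d\psi=\bigoplus T_i'$. The total space of $\mathcal M$ maps birationally onto $\hat Z$, and $\deg Z=c_{k+1}(G)$.
\end{Corollary}

\begin{proof}
The addition map $\hat X^{k+1}\to\hat Z$ factors through $\mathcal M$. By Proposition \ref{Lambda} we have $\dim B\leq k+1$, so $\dim\mathcal M\leq\dim\hat Z$. Hence equality holds and $\hat X^{k+1}$ dominates $\mathcal M$. A general point of $\hat Z$ determines its tangent space $T$, and therefore $\Lambda$. This gives the inverse map. The degree of $Z$ is then the top Segre class of $\mathcal M$, that is, $c_{k+1}(G)$.
\end{proof}

\subsection{} Every vector of $V$ is a section of $G$. For general $x\in\hat X$, let $H_x$ be the divisorial part of the zero scheme of $x$. We write $x=\ell_xs_x$, where $\ell_x$ is an equation of $H_x$ and $s_x$ is a section of $G(-H_x)$. The divisors $H_x$ form an irreducible algebraic family, and $H$ will denote any one of them. Since $\hat X$ spans $V$, the general $H_x$ avoids any given point of $B$.

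\begin{Proposition}\label{divisors}
Let $x_0,\dots,x_k\in\hat X$ be general and let $b=\psi(x_0,\dots,x_k)$. Then:
\begin{itemize}
\item[(i)] $H_{x_0}\cap\dots\cap H_{x_k}$ is the reduced point $b$, so $H^{k+1}=1$, and $s_{x_i}(b)$ spans the image of $T_i$ in $G_b=V/\Lambda$;
\item[(ii)] $H$ and $G(-H)$ are nef;
\item[(iii)] $H_{x_1}\cap\dots\cap H_{x_k}$ is an integral curve, whose normalization $C$ is the base of the scroll $X_k\subset\p(V/P_0)$;
\item[(iv)] $\dim\Pic^0(B)\leq g$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Fix $x_i$ and move the other points. By Corollary \ref{birational}, $b$ describes a divisor, and the section $x_i$ vanishes on it. So $b\in H_{x_i}$. The scheme $\bigcap H_{x_i}$ lies in the zero scheme of $\sum x_i$. This is a general fibre of $\mathcal M\to\hat Z$, hence a reduced point. Next move $x_i$ in a direction $u\in T_i$ and differentiate the relation $x_i(b)=0$. We find $u+d\ell_{x_i}(d\psi(u))\,s_{x_i}(b)=0$ in $G_b$, which gives the last assertion.

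(ii) The divisors $H_x$ have no common point, so $H$ is nef. Let $f:\Gamma\to B$ be a morphism from a smooth curve, and let $A$ be a quotient line bundle of $f^*G$. A general $x$ gives a non--zero section of $A$ vanishing on $f^*H_x$. Thus $\deg A\geq\deg f^*H$.

(iii) Since $H$ is nef and big, a multiple of it is the sum of an ample divisor and an effective divisor $E$. The general divisors $H_{x_1},\dots,H_{x_k}$ meet in a curve and cut $E$ in finitely many points. So $H$ has positive degree on each component of this curve, and $H^{k+1}=1$ shows that the curve is integral. It is therefore the curve described by $\Lambda$ as $x_0$ moves. By Proposition \ref{Lambda}, $\Lambda$ depends only on the image of $x_0$ in $X_k$, and it is constant along the rulings. Conversely it determines the ruling, because $R_0=\Lambda+P_0$.

(iv) A rational map from a product to an abelian variety is a sum of maps defined on the factors. Apply this to the symmetric map $\hat X^{k+1}\map B\to\Alb(B)$. We see that the Jacobian of $C$ surjects onto $\Alb(B)$.
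\end{proof}

The next statement links $G$ to the degree of $X_k$. When $X$ is a curve and $k=1$, it says that a general tangent line does not meet $X$ again.

\begin{Proposition}\label{degreeC}
The bundle $G|_C$ has degree $d+k$.
\end{Proposition}

\begin{proof}
There is an exact sequence $0\to S\to G|_C\to Q\to0$ of bundles whose general fibres are $R_0/\Lambda$, $V/\Lambda$ and $V/R_0$. Here $\deg Q=d$. By Proposition \ref{divisors}(i), the sections $s_{x_1},\dots,s_{x_k}$ give a generically bijective map $\bigoplus_{j\geq1}\OO_C(H_{x_j})\to S$. Hence $\deg S\geq k$.

For $j\geq1$ let $S_j$ be the quotient line bundle of $S$ with general fibre $R_0/(R_0\cap R_j)$. The map $S\to\bigoplus S_j$ is generically bijective. Moreover $S_j$ is the bundle $S$ attached to the first secant variety of the projection of $X$ from $\sum_{i\neq0,j}T_i$, which has the same $h$ and $\Delta$. So it suffices to prove that $\deg S\leq1$ when $k=1$. In this case $B$ is a surface and $C$ is the normalization of $H_x$.

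\medskip
{\it Case $g=0$.} By Proposition \ref{divisors}(iv) the $H_x$ are linearly equivalent. The bundle $Q$ is generated by $V/P_0$, and it has no trivial quotient since $X_k$ is non--degenerate. So it is a sum of $h+1$ line bundles of positive degree, at least $h+1-\Delta$ of which have degree $1$. Thus $G(-H)|_C$ has a trivial quotient of rank $h+1-\Delta$.

Take two general curves $H_y,H_{y'}$, meeting at $b$. Since $2(h+1-\Delta)>h+2$, some non--zero linear form $\lambda$ on $G(-H)_b$ extends to a homomorphism $G(-H)\to\OO$ on the normalization of each of them. We claim that
$$x\longmapsto\lambda(s_x(b))\,\ell_x$$
extends to a linear map $\Theta:V\to H^0(\OO_B(H))$. Indeed, a linear relation $\sum z_i=0$ among points of $\hat X$ for which $H_{z_i}$ is defined implies that $\sum\lambda(s_{z_i}(b))\ell_{z_i}$ vanishes on $H_y$ and on $H_{y'}$. This section is then zero.

A general vector in a general fibre $\mathcal M_{b'}$ is a sum $x_0+x_1$ with $b'\in H_{x_0}\cap H_{x_1}$. Hence $\Theta$ induces a homomorphism $G\to\OO_B(H)$. For general $x$, the section $\Theta(x)$ is a non--zero equation of $H_x$. As $H_x$ moves, there is a vector $u$ tangent to $\hat X$ at $x$ such that $\Theta(u)$ does not vanish on $H_x$. Since $u$ is a section of $S$, the map $S\to\OO_C(H)$ is non--zero. So $\deg S\leq1$.

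\medskip
{\it Case $g\geq1$.} A dominant rational map from $X$ to a curve of positive genus is determined, up to isomorphism, by the kernel of the induced map of Albanese varieties of smooth models. An abelian variety has only countably many closed subgroups. Hence there is a Zariski dense set $\Omega$ of points $x\in\hat X$ for which the map to the base of the tangential projection from $x$ is one and the same map $\pi:\hat X\map C$. For general pairs $x,y$ in $\Omega$ we then have
\begin{equation}\label{kernels}
\Lambda=\ker d_x\pi+\ker d_y\pi.
\end{equation}

Let $A$ be a general line bundle of degree $g+2$ on $C$, so that $|A|$ defines a morphism $\phi_A:C\to\p^2$. We claim that $\phi_A\circ\pi$ is induced by a linear map $\Theta:V\to H^0(A)^*$.

To see this, fix one tangential projection from a point of $\Omega$. It is a scroll over $C$, given by a bundle $E$ of degree $d$ and some rank $n$, and by a generating subspace $W\subset H^0(E)$ of dimension $n+h+1$. Here $W$ is also a subspace of $V^*$. Put $\kappa=ng-h^1(E)$. By Riemann--Roch, $W$ has codimension $\Delta-\kappa$ in $H^0(E)$. Let $f(j)=h^0(E(-D_j))$, where $D_j$ is a general effective divisor of degree $j$. The function $f$ is non--increasing and convex, and $f(1)=d-\kappa$. Since $E^*$ is a subbundle of a trivial bundle, $H^0(K_C\otimes E^*(-D_{g+1}))=0$. The base point free pencil trick therefore gives $h^0(K_C\otimes E^*(D_{g+1}))\geq2h^1(E)$, that is, $f(g+1)\geq d-2\kappa$. Hence
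$$h^0(E\otimes A^{-1})=f(g+2)\geq2f(g+1)-f(1)\geq d-3\kappa>3(\Delta-\kappa).$$
So there is a non--zero section $\sigma$ of $E\otimes A^{-1}$ with $\sigma H^0(A)\subset W$. The transpose of multiplication by $\sigma$ is the required $\Theta$.

Now take a general $x$ in $\Omega$ and put $p=\pi(x)$. By \eqref{kernels}, $\Theta(\Lambda)$ lies in the span of $\phi_A(p)$ and $\phi_A(\pi(y))$. Therefore
$$v\longmapsto\Theta(x)\wedge\Theta(v)\in{\textstyle\bigwedge^2}H^0(A)^*\simeq H^0(A)$$
induces a homomorphism $G|_C\to A(-p)$. A general vector $u$ tangent to $\hat X$ at $x$ is a section of $S$. Its image in $A(-p)$ has divisor $p+D_A$, where $D_A$ is the unique member of $|A(-2p)|$. Repeat the argument with a second general bundle $A'$. The divisors $D_A$ and $D_{A'}$ are general of degree $g$, hence disjoint. So the divisor of $u$ as a section of $S$ is at most $p$, and $\deg S\leq1$.
\end{proof}

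\section{The upper bound}\label{secupper}

We can now prove the second half of our main result.

\begin{Theorem}\label{upper}
Let $k\geq1$, and suppose that $h\geq3\Delta+4$ and $(h,\Delta)\neq(7,1)$. Then
\begin{equation}\label{up}
\deg S^k(X)\leq\binom{h+\Delta+k+1}{k+1}.
\end{equation}
Moreover there is a log--concave sequence of non--negative integers $c_0=1$, $c_1=\Delta$, $c_2,\dots,c_{k+1}$ such that
\begin{equation}\label{formula}
\deg S^k(X)=\sum_{j=0}^{k+1}c_j\binom{h+k+1-j}{h}.
\end{equation}
\end{Theorem}

\begin{proof}
Put $c_j=c_j(G(-H))\cdot H^{k+1-j}$. Then \eqref{formula} is the expansion of $c_{k+1}(G)$, and the properties of the $c_j$ follow from Propositions \ref{divisors} and \ref{degreeC} and from \S\ref{nef}. We prove \eqref{up} in three steps.

\medskip
{\it Step 1: separating the points of a linear section.} Let $L\subset V$ be a general subspace of dimension $h+1$. Then $\p(L)$ meets $Z$ transversally in $\deg Z$ points $[v]$, each of which is a general point of $Z$. The section $v$ of $G$ has a single zero $b_v$. The points $b_v$ are distinct, since $\p(L)\cap Z$ contains no line.

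Fix $v$ and write $v=x_0+\dots+x_k$, where $(x_0,\dots,x_k)$ is general and $x_i=\ell_is_i$. Complete $v$ to a basis $v,v_1,\dots,v_h$ of $L$, and put
$$F_v=s_0\wedge\dots\wedge s_k\wedge v_1\wedge\dots\wedge v_h\in H^0\big(\det G\otimes\OO_B(-{\textstyle\sum}H_{x_i})\big).$$
By Proposition \ref{divisors}(i) the $s_i(b_v)$ form a basis of $T/\Lambda$. By transversality the $v_j$ form a basis of $V/T$. Hence $F_v(b_v)\neq0$. On the other hand
$$\ell_iF_v=s_0\wedge\dots\wedge s_{i-1}\wedge v\wedge s_{i+1}\wedge\dots\wedge s_k\wedge v_1\wedge\dots\wedge v_h$$
vanishes at every $b_{v'}$, because $L\to G_{b_{v'}}$ is not injective. The $\ell_i$ have $b_v$ as their only common zero. So $F_v(b_{v'})=0$ whenever $[v']\neq[v]$.

\medskip
{\it Step 2: passing to a single line bundle.} The differences $H_y-H_{y'}$ generate an abelian subvariety $J$ of $\Pic^0(B)$, and $\dim J\leq g$. Hence the classes of the sums $H_{y_1}+\dots+H_{y_g}$ fill a dense constructible subset of a coset of $J$. The bundles
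$$\det G\otimes\OO_B(-H_{x_0}-\dots-H_{x_k}+H_{y_1}+\dots+H_{y_g})$$
all lie in one coset of $J$. Let $\mathcal L$ be a general element of that coset. For each $v$ we can write $\mathcal L$ in the displayed form, with the $x_i$ of Step 1 and with divisors $H_{y_j}$ not containing $b_v$. Multiplying $F_v$ by their equations, we obtain a section of $\mathcal L$ which is non--zero at $b_v$ and zero at all the other $b_{v'}$. Therefore $\deg Z\leq h^0(B,\mathcal L)$.

\medskip
{\it Step 3: counting sections.} By Proposition \ref{degreeC}, $\mathcal L$ has degree $d+g-1$ on $C$. Since $g\leq\Delta<d$, we get $h^0(C,\mathcal L)=d$.

Take general points $y_1,\dots,y_{d+k}\in\hat X$. For $I\subset\{1,\dots,d+k\}$ write $y_I=(y_i)_{i\in I}$. Suppose that a section of $\mathcal L$ vanishes at $\psi(y_I)$ whenever $|I|=k+1$. We show by induction on $j$ that it vanishes at $\psi(z_1,\dots,z_j,y_I)$ for general $z_1,\dots,z_j$ and all $I$ with $|I|=k+1-j$. Assume this for some $j\leq k$, and let $|I|=k-j$. Consider the curve $C$ attached to the $k$ points $z_1,\dots,z_j,y_I$. The section vanishes at the $d+j$ general points of $C$ given by the $y_i$ with $i\notin I$. So it vanishes on $C$, which is the assertion for $j+1$.

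For $j=k+1$ we find that the section is zero. Thus $h^0(B,\mathcal L)\leq\binom{d+k}{k+1}$, which proves \eqref{up}.
\end{proof}

\section{Examples}\label{examples}

In this section we construct secant varieties of prescribed degree, and we show that \eqref{up} needs a hypothesis.

Let $B\to\p^{k+1}$ be a birational morphism with $B$ smooth and projective. Let $H$ be the pull--back of a hyperplane and let $A=H^0(\OO_{\p^{k+1}}(1))$. We call a vector bundle $E$ on $B$ {\it linearly presented} if there are a surjection $U\otimes\OO_B\to E$ and a subspace $K\subset A\otimes U$ whose values at a general point $b$ form the kernel of $U\to E_b$. This property is preserved by birational pull--backs, by direct sums, and by quotients by nowhere vanishing sections in $U$.

\begin{Proposition}\label{construction}
Let $E$ be linearly presented and put $c_j=c_j(E)\cdot H^{k+1-j}$. For every $h\geq1$ there is a variety $X$ such that $S^k(X)$ has codimension $h$ and degree $\sum c_jw_j$, and $\Delta=c_1$.
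\end{Proposition}

\begin{proof}
Adding trivial summands, or dividing by general sections, we may assume that $E$ has rank $h+k+1$. This does not change the $c_j$. The space $V=(A\otimes U)/K$ generates $G=E(H)$; let $\mathcal M$ be the kernel of $V\otimes\OO_B\to G$. Let $\hat X\subset V$ be the closure of the set of classes of the tensors $\ell\otimes u$.

For general $b$, the fibre $\mathcal M_b$ is the image of $A_b\otimes U$, where $A_b$ is the $(k+1)$--dimensional space of forms vanishing at $b$. Hence the cone over $S^k(X)$ is the image of $\mathcal M$. The space $\mathcal M_b$ generates $G$ away from $b$, and the rank of $G$ exceeds $\dim B$. So a general element of $\mathcal M_b$ vanishes only at $b$, and $\mathcal M$ is birational to its image. Thus $S^k(X)$ has codimension $h$ and degree $c_{k+1}(G)=\sum c_jw_j$.

The tangent space at a general $\ell\otimes u$ is the image of $\ell\otimes U+A\otimes u$. Hence $X_k$ arises from the same construction with $k=0$, applied on the line $\ell_1=\dots=\ell_k=0$ to the quotient of $E$ by $u_1,\dots,u_k$. So $\deg X_k=h+1+c_1$.
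\end{proof}

\begin{Example}\label{monomials}
{\it Counting monomials.} For $1\leq s\leq k+1$, the pull--back of $T_{\p^s}(-1)$ by a linear projection $\p^{k+1}\map\p^s$ is linearly presented, by the Euler sequence. Take general projections to spaces $\p^{s_i}$, with hyperplane classes $H_i$, and let $E$ be the sum of $n_i$ copies of the $i$--th pull--back, for all $i$. Then $c(E)=\prod(1-H_i)^{-n_i}$. A product $H^a\prod H_i^{a_i}$ of degree $k+1$ equals $1$ if $a_i\leq s_i$ for all $i$, and $0$ otherwise. Notice also that $w_j$ counts the monomials of degree $k+1-j$ in $h+1$ variables. Proposition \ref{construction} therefore gives the following rule.

{\it Among $h+1+\Delta$ variables choose disjoint groups, of total size at most $\Delta$, and give the $i$--th group a level $s_i\geq1$. Count the monomials of degree $k+1$ having degree at most $s_i$ in the $i$--th group, for every $i$. The result is the degree of some $S^k(X)$ with invariants $h$ and $\Delta$.}

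Indeed, a group of level $k+1$ imposes no condition, so we may assume that the total size is exactly $\Delta$. One group of size $\Delta$ and level $1$ gives equality in \eqref{low}. No group at all gives equality in \eqref{up}. For $\Delta=1$, one group of level $s$ gives the degree $w_0+\dots+w_s$.
\end{Example}

\begin{Example}\label{interval}
{\it All intermediate values for $k=1$.} Every pair $(c_1,c_2)=(\Delta,c)$ with $0\leq c\leq\binom{\Delta+1}{2}$ comes from a linearly presented bundle. For $\Delta=0$ take a trivial bundle. Adding $T_{\p^2}(-1)$ changes $(\Delta-1,c)$ into $(\Delta,c+\Delta)$, so by induction we may assume $c\leq\Delta-1$.

Blow up a point of $\p^2$, with exceptional curve $F$. For $0\leq m\leq a$, the bundle $\OO(aH-mF)$ is generated by the monomials $x^iy^jz^{a-i-j}$ with $i+j\geq m$. Any two of them are joined by a chain of binomial linear syzygies, so this bundle is linearly presented. The required bundle is
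$$\OO(H-F)\oplus\OO\big((\Delta-1)H-(\Delta-1-c)F\big).$$
\end{Example}

\begin{Example}\label{counter}
{\it Failure of the upper bound.} We exploit the different ways of regrouping the summands in a join, as Massarenti and Mella \cite{MM} do in their counterexamples to Bronowski's conjecture. For $n\geq2$, let $\hat Y\subset\C^{4n+1}$ be the cone parametrized by
$$\lambda_it_i^j\quad(1\leq i\leq n,\ 0\leq j\leq3),\qquad t_1(\lambda_2+\dots+\lambda_n).$$
The secant lines of a twisted cubic fill $\p^3$. Hence the cone over $S^1(Y)$ is a hypersurface, generically finite over the space of the first $4n$ coordinates. In the sum of two general points, exchange $(\lambda_i,t_i)$ with $(\lambda_i',t_i')$ for $i$ in a subset $I\subset\{2,\dots,n\}$. The first $4n$ coordinates do not change, while the last changes by $(t_1'-t_1)\sum_{i\in I}(\lambda_i-\lambda_i')$. Therefore $\deg S^1(Y)\geq2^{n-1}$.

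Put $\tau_i=t_i-t_i^0$ and $\kappa=(\lambda_2^0+\dots+\lambda_n^0)/\lambda_1^0$. The tangential projection from the point with parameters $(\lambda^0,t^0)$ is given by
$$y_i=\lambda_i\tau_i^2,\qquad z_i=\lambda_i\tau_i^3,\qquad\zeta=\tau_1(\lambda_2+\dots+\lambda_n-\kappa\lambda_1).$$
These satisfy $\zeta y_1z_1+\kappa y_1^3=z_1^2\sum_{i\geq2}y_i^3/z_i^2$. So the hypersurface $Y_1$ has degree at most $2n+1$.

Given $h\geq1$, let $X$ be the join of $Y$ with a rational normal curve of degree $h+2$ in a complementary space. The secant variety and the tangential projection of $X$ are the joins of those of the two factors. Thus $S^1(X)$ has codimension $h$, and
$$d\leq(2n+1)h,\qquad\deg S^1(X)\geq2^{n-1}\binom{h+1}{2}\geq\frac{2^{n-1}}{(2n+1)^2}\binom{d+1}{2}.$$
For $n=10$ the inequality \eqref{up} fails, and $\Delta<20h$. Letting $n$ grow, we see that for fixed $h$ no polynomial in $d$ bounds $\deg S^1(X)$.
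\end{Example}

\section{The possible degrees of secant varieties}\label{degrees}

We now return to the question raised in the Introduction. For $h,k\geq1$, let $\mathcal D_{h,k}$ be the set of degrees of the varieties $S^k(X)$ of codimension $h$, with $X$ of any dimension.

\begin{Corollary}\label{gaps}
Let $\delta\geq0$ be an integer.
\begin{itemize}
\item[(i)] If $h\geq3\delta+4$ and $(h,\delta)\neq(7,1)$, then $\mathcal D_{h,k}$ contains no integer $D$ with
$$\binom{h+\delta+k+1}{k+1}<D<w_0+(\delta+1)w_1.$$
\item[(ii)] If $h\geq8$, an integer smaller than $w_0+2w_1$ belongs to $\mathcal D_{h,k}$ if and only if it equals $w_0+\dots+w_s$ for some $0\leq s\leq k+1$.
\end{itemize}
\end{Corollary}

\begin{proof}
For (i), apply Theorem \ref{upper} if $\Delta\leq\delta$ and Theorem \ref{lower} if $\Delta>\delta$. In (ii), Theorem \ref{lower} gives $\Delta\leq1$. The log--concave sequence in \eqref{formula} is then of the form $1,\dots,1,0,\dots,0$. All these sequences occur by Example \ref{monomials}.
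\end{proof}

\begin{Theorem}\label{spectrum}
Let $h\geq19$. An integer $D$ is the degree of a secant variety $S^1(X)$ of codimension $h$ if and only if
$$\binom{h+2}{2}+\delta(h+1)\leq D\leq\binom{h+\delta+2}{2}$$
for some integer $\delta\geq0$. The condition is sufficient for every $h\geq1$.
\end{Theorem}

\begin{proof}
The two ends of the interval differ by $\binom{\delta+1}{2}$. So sufficiency follows from Example \ref{interval} and Proposition \ref{construction}.

Conversely, suppose that $D\geq w_0$ lies in none of the intervals, and let $\delta$ be the largest integer with $w_0+\delta w_1\leq D$. Then $D$ satisfies the inequalities of Corollary \ref{gaps}(i), and these force $h>\binom{\delta+1}{2}$. For $\delta\geq6$ this implies $h\geq3\delta+4$. For $\delta\leq5$ the same inequality follows from $h\geq19$. Hence $D\notin\mathcal D_{h,1}$.
\end{proof}

\begin{Remark}
The gap after the $\delta$--th interval contains $h-\binom{\delta+1}{2}$ integers, when this number is positive. For $\delta=0$ they are excluded, for every $h$, by \cite{CK1}. The gaps we leave undecided are those with $\delta=1,2,3,4,5$ and, respectively,
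$$2\leq h\leq7,\quad4\leq h\leq9,\quad7\leq h\leq12,\quad11\leq h\leq15,\quad16\leq h\leq18.$$
They contain $84$ pairs $(h,D)$, the first being $(2,11)$. To settle them one would have to treat tangential projections which are not scrolls.
\end{Remark}

Our last result locates the end of the gaps for every $k$.

\begin{Theorem}\label{last}
Fix $k\geq1$. As $h\to\infty$, the largest integer not belonging to $\mathcal D_{h,k}$ is
$$\binom{h+k+1}{k+1}+(1+o(1))\sqrt{\frac{2h}{k}}\,\binom{h+k}{k}.$$
\end{Theorem}

\begin{proof}
Fix $0<\varepsilon<1$ and let $h$ be large. For $\delta=O(\sqrt h)$ one has
\begin{equation}\label{expansion}
\binom{h+\delta+k+1}{k+1}=\sum_j\binom{\delta+j-1}{j}w_j=w_0+\Big(\delta+\frac{k\delta^2}{2h}+o(1)\Big)w_1.
\end{equation}
So the gap in Corollary \ref{gaps}(i) is non--empty for $\delta=\lfloor(1-\varepsilon)\sqrt{2h/k}\rfloor$.

Conversely, let $D\geq w_0+(1+\varepsilon)\sqrt{2h/k}\,w_1$. Let $d=h+1+\Delta$ be the least integer with $\binom{d+k}{k+1}\geq D$. By \eqref{expansion}, $\Delta\geq(1+\varepsilon/2)\sqrt{2d/k}$. We apply the rule of Example \ref{monomials}, adding groups one at a time until exactly $D$ monomials remain. Call {\it excess} the number of remaining monomials minus $D$. Initially it is smaller than $\binom{d+k-1}{k}=(1+o(1))d^k/k!$.

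As long as only $O(\sqrt d)$ variables are in use, a new group of size $n$ and level $s\leq k$ deletes at least
$$(1+o(1))\binom{n+s}{s+1}\frac{d^{k-s}}{(k-s)!}$$
monomials. Enlarging it by one variable deletes $O((n+1)^sd^{k-s})$ more. Suppose that the excess is at most $Md^{k-s}$, with $1\leq M=O(d)$. Then the largest group of level $s$ which keeps the excess non--negative has size $O(M^{1/(s+1)})$, and it replaces $M$ by $O(M^{s/(s+1)})$. After a bounded number of such steps, $M=O(d^{1/3})$. A further $O(d^{1/3})$ groups of size one reduce the excess to $O(d^{k-s})$. If $s=k$ they reduce it to zero, since each then deletes exactly one monomial.

Carry this out for $s=1,\dots,k$ in turn. The first group has size at most $(1+o(1))\sqrt{2d/k}$, and all the others together have size $O(d^{1/3})$. The total is at most $\Delta$, so $D\in\mathcal D_{h,k}$.
\end{proof}

\end{document}
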